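# Analysis of equal-mass $QQ\bar Q\bar Q$ states in the $1^{--}$ channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for a bound $bb\bar b\bar b$ state have been negative, and it has been suggested that equal-mass tetraquarks never bind in the heavy-quark limit of QCD-like theories. We study the channel $J^{PC}=1^{--}$ with total spin zero, where statistics raises the threshold from $1S+1S$ to $1S+2P$. In the color-Coulomb limit, with full color mixing, this channel binds exactly when the number of colors $N$ is below a constant $N_*$. We prove that $N_*>2.24$, so an equal-mass tetraquark is bound for two colors. For three colors, either it is bound or the $1S$–$2P$ scattering length is below $-12$ Bohr radii. We do not decide between these cases. For the quark model with confinement and hyperfine forces, we prove that a bound ground state can always be chosen to have $J^{PC}=0^{++}$.

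## I. Introduction

Several model calculations place a $bb\bar b\bar b$ state below the $\eta_b\eta_b$ threshold, for example Ref. [1]. Other studies disagree. Chen [2] solved a chiral quark model with meson-meson and diquark-antidiquark structures. No bound state appeared for $J^P=0^+,1^+,2^+$ unless a scalar exchange was added. Lattice NRQCD [3] and other potential models [4] also found none.

In the heavy-quark limit the force is color-Coulomb. Czarnecki, Leng and Voloshin [5] studied this limit numerically as a function of $N$. They found binding only for very unequal masses, with a critical ratio near 0.15 at $N=3$. Monte Carlo calculations confirm this picture [6,7]. Assi, Grebe and Wagman [8] stressed that the direct force between two color singlets vanishes at leading order. They suggested that equal-mass tetraquarks are absent in all QCD-like theories with asymptotically heavy quarks.

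In this work we show that this expectation fails once symmetry-protected channels are included. Quark exchange acts at leading order in $\alpha_s$ and is suppressed only by $1/N$. Between a $1S$ and a $2P$ quarkonium it is strong enough to bind for $N=2$. For $N=3$ it has more than 74% of the strength needed. We are not aware of an earlier proof of equal-mass binding in a non-Abelian Coulomb system.

The channel is suggested by the excited $L=1$ state of the positronium molecule, found by Varga, Usukura and Suzuki [9]. Our trial function is adapted from Hylleraas and Ore [10]. All numbers below come from elementary integrals evaluated by hand.

Section II describes the model and the wave functions, Sec. III derives the results, and Sec. IV summarizes them.

## II. Quark model and wave functions

### A. The model

Particles 1, 2 are quarks and 3, 4 are antiquarks, all of mass $m$. Apart from rest masses, the Hamiltonian of Ref. [2] is

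$$
H=T+\sum_{i<j}\boldsymbol\lambda_i\!\cdot\!\boldsymbol\lambda_j\left[-a_cr_{ij}^2-\Delta+\frac{\alpha_s}{4}\left(\frac1{r_{ij}}-\frac{\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j\,e^{-r_{ij}/r_0}}{6m^2r_0^2\,r_{ij}}\right)\right],\tag{1}
$$

where $T$ is the internal kinetic energy. We return to Eq. (1) in Sec. III D. Until then we keep only the Coulomb term, which is the leading-order Hamiltonian for very heavy quarks, and take the color group to be $SU(N)$.

Let $C_F=(N^2-1)/2N$. We measure lengths in units of the Bohr radius $r_B=2/(mC_F\alpha_s)$ and energies in units of $1/(2mr_B^2)$. The meson levels are then $-2/n^2$, and on color singlets

$$
H_C=T-g_aV_a-g_bV_b-g_cV_c,\tag{2}
$$

$$
V_a=\frac4{r_{13}}+\frac4{r_{24}},\qquad V_b=\frac4{r_{14}}+\frac4{r_{23}},\qquad V_c=\frac4{r_{12}}+\frac4{r_{34}}.
$$

Each $g$ is $-\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j/4C_F$ for the corresponding pairs. These matrices satisfy $g_a+g_b+g_c=1$, and each has eigenvalues at most 1.

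With $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, we use the coordinates

$$
\mathbf x=\mathbf r_{13}+\mathbf r_{24}=\mathbf r_{14}+\mathbf r_{23},\qquad \mathbf y=\tfrac12(\mathbf r_{14}-\mathbf r_{23}),\qquad \mathbf z=\tfrac12(\mathbf r_{13}-\mathbf r_{24}).
$$

Then $T=-4\nabla_x^2-\nabla_y^2-\nabla_z^2$, and $\mathbf y$ is the separation of the mesons (13) and (24).

### B. The wave functions

**(1) Spin and thresholds.** Couple the two quarks to spin zero, and likewise the two antiquarks. Fermi statistics then makes the color-space wave function even under both $P_{12}$ and $P_{34}$. We also require odd parity.

By the HVZ theorem [11], the continuum starts at the lowest breakup energy allowed by these symmetries. The possibilities are:

- *Two singlet mesons.* On two $1S$ mesons, $P_{12}P_{34}$ and parity both act as $\mathbf y\to-\mathbf y$. They cannot be $+1$ and $-1$ at once, so $1S+1S$ is excluded. The lowest allowed energy is $-2-\frac12=-\frac52$.
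- *Diquark and antidiquark.* An attractive pair is color antisymmetric, so it has odd orbital momentum. The energy is at least $-1$.
- *One pair and two free particles.* The energy is at least $-2$. The remaining pair color states are repulsive.
- *A three-body cluster and one free particle.* The cluster Hamiltonian equals $\sum_{k=a,b,c}\frac12(1-g_k)h_k$. Here $h_k$ is the Hamiltonian of Ps$^-$ with pair $k$ repulsive, and the weights are nonnegative matrices summing to 1. The Ps$^-$ ground-state energy is $-0.262005$ hartree [12], so the cluster lies above $-2.1$ in our units.

The threshold is therefore $-\frac52$ for every $N\ge2$. Any state of lower energy in this channel implies a bound state.

**(2) Color.** The singlet space is spanned by the meson-meson states $|a\rangle=|1_{13}1_{24}\rangle$ and $|b\rangle=|1_{14}1_{23}\rangle$, with $\langle a|b\rangle=1/N$. The matrix elements of $(g_a,g_b,g_c)$ are $(1,0,0)$ in $|a\rangle$ and $(0,1,0)$ in $|b\rangle$. Between $|a\rangle$ and $|b\rangle$ they are $(1,1,-1)/N$.

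Every state of the channel has the form $\Psi=f|a\rangle+\bar f|b\rangle$ with $\bar f=P_{12}f$. Hence

$$
\tfrac12\langle\Psi|H_C+\tfrac52|\Psi\rangle=K+\frac WN,\tag{3}
$$

$$
K=\langle f|T-V_a+\tfrac52|f\rangle\ge0,\qquad W=\langle f|T-V_a-V_b+V_c+\tfrac52|\bar f\rangle .
$$

Neither $K$ nor $W$ depends on $N$. The channel therefore binds if and only if

$$
N<N_*\equiv\sup_f\,(-W/K).\tag{4}
$$

**(3) Space.** The normalized $1S+2P$ wave function is

$$
\boldsymbol\phi(\mathbf x,\mathbf z)=\frac{e^{-r_{13}-r_{24}/2}\,\mathbf r_{24}+e^{-r_{24}-r_{13}/2}\,\mathbf r_{13}}{\sqrt{192}\,\pi}.
$$

Its three components are degenerate, and we sum over them. We take

$$
f=\boldsymbol\phi(\mathbf x,\mathbf z)\,G(s),\qquad s=r_{14}+r_{23}.\tag{5}
$$

This state has $L=1$, total spin zero and $J^{PC}=1^{--}$.

We use three profiles: the constant $1$, the exponential $G_0=e^{-s/16}$, and

$$
G_1(s)=\begin{cases}e^{-s/16},&s\le24,\\[2pt] 24\,e^{-3/2}/s,&s>24.\end{cases}\tag{6}
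$$

Cutting off $G_1$ smoothly at a large radius makes it normalizable and changes $K$ and $W$ by arbitrarily little.

## III. Results and discussion

### A. Direct and exchange energies

**Direct energy.** We have $(T-V_a+\frac52)\boldsymbol\phi=0$ and $\sum_i|\nabla_is|^2=4$. Integrating over $\mathbf y$ in spheroidal coordinates gives

$$
K[G]=2\pi\left\langle\int_x^\infty\left(s^2-\tfrac13x^2\right)G'(s)^2\,ds\right\rangle,\tag{7}
$$

where the average is taken with $|\boldsymbol\phi|^2$.

We need the hydrogenic moments $\langle r^2\rangle=3,\,30$ and $\langle r^4\rangle=22.5,\,1680$ for $1S,\,2P$. We also need the squared dipole element $d^2=2^{15}/3^{10}$. They give

$$
\langle x^2\rangle=33+2d^2=34.110,\qquad \langle x^4\rangle=2002.5+\tfrac{320}3d^2=2061.7 .
$$

Let $\Sigma(t)=e^{-t}(1+t+t^2/3)$. This is an average of $\sin(qt)/qt$ with $\langle q^2\rangle=1$ and $\langle q^4\rangle=5$, so $\Sigma\le1-t^2/6+t^4/24$. Therefore

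$$
K[G_0]=8\pi\langle\Sigma(x/8)\rangle<7.458\pi .
$$

The weight in Eq. (7), set to zero for $s<x$, lies between $s^2-x^2$ and $s^2$. The region $s>24$ thus contributes at least $65.86\,\pi e^{-3}$ to $K[G_0]$ and at most $48\,\pi e^{-3}$ to $K[G_1]$. It follows that

$$
K[G_1]<6.57\pi .\tag{8}
$$

**Exchange energy.** Write $f=\phi_aF$ and $\bar f=\phi_b\bar F$. The factors $\phi_a,\bar F$ depend on $(\mathbf x,\mathbf z)$, while $\phi_b,F$ depend on $(\mathbf x,\mathbf y)$.

Eliminate $V_a$ and $V_b$ with the Schrödinger equations for $\phi_a$ and $\phi_b$, and integrate by parts. The result is

$$
W=\int\left[8\,\phi_a\phi_b\nabla_xF\cdot\nabla_x\bar F-4\nabla_x(\phi_a\bar F)\cdot\nabla_x(\phi_bF)+(V_c-\tfrac52)f\bar f\right].
$$

Define $\boldsymbol\psi(\mathbf x,\mathbf y)=\boldsymbol\phi(\mathbf x,\mathbf y)G(s)$ and $\boldsymbol\Xi(\mathbf x)=\int d^3y\,\boldsymbol\psi$. Since $\boldsymbol\psi$ is even in $\mathbf y$,

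$$
W=D-A+B,\tag{9}
$$

$$
D=8\Big\|\int d^3y\,\boldsymbol\phi\otimes\nabla_xG\Big\|^2,\qquad A=4\|\nabla\boldsymbol\Xi\|^2+\tfrac52\|\boldsymbol\Xi\|^2,
$$

$$
B=8\int d^3x\,d^3y\,d^3z\;\frac{\boldsymbol\psi(\mathbf x,\mathbf y)\cdot\boldsymbol\psi(\mathbf x,\mathbf z)}{|\mathbf y-\mathbf z|}.
$$

All three are nonnegative quadratic forms in $G$. We denote the associated bilinear forms by $A[G,G']$ and so on.

**Exponential profiles.** For $G=e^{-\mu s}$, put $\alpha=1+\mu$, $\gamma=\frac12+\mu$ and $\kappa=\gamma/\alpha$. Also put $u=e^{-\alpha r}$ and $\mathbf v=\mathbf r\,e^{-\gamma r}$. Then

$$
\boldsymbol\Xi=\frac{u*\mathbf v}{\sqrt{48}\,\pi},\qquad \tilde{\boldsymbol\Xi}(\mathbf q)\propto\frac{\alpha\gamma\,\mathbf q}{(q^2+\alpha^2)^2(q^2+\gamma^2)^3}.\tag{10}
$$

The two-center overlaps are

$$
(u*u)(R)=\frac{\pi}{\alpha^3}\Sigma(\alpha R),\qquad \int d^3r\,\mathbf v(\mathbf r)\cdot\mathbf v(\mathbf r-\mathbf R)=\frac{3\pi}{\gamma^5}\left[\Sigma(\gamma R)-\frac{(\gamma R)^4}{45}e^{-\gamma R}\right].
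$$

Everything reduces to the elementary integrals

$$
\ell_k=\int_0^\infty t^k\left(1+\kappa t+\frac{\kappa^2t^2}3-\frac{\kappa^4t^4}{45}\right)e^{-(1+\kappa)t}\,dt,\qquad n=\ell_2+\ell_3+\tfrac13\ell_4 .
$$

Using $-\nabla^2\Sigma=e^{-t}(1+t-t^2/3)$, we find

$$
O\equiv\|\boldsymbol\Xi\|^2=\frac{\pi n}{4\alpha^6\gamma^5},\qquad Q\equiv\frac{\|\nabla\boldsymbol\Xi\|^2}{O}=\frac{\alpha^2}{n}\left(\ell_2+\ell_3-\tfrac13\ell_4\right),\qquad A=O\left(4Q+\tfrac52\right).\tag{11}
$$

The form $B$ consists of four equal terms, each with integrand

$$
u(r_{13})\,u(r_{23})\;\mathbf v(\mathbf r_{14})\cdot\mathbf v(\mathbf r_{24})\left(\frac4{r_{12}}+\frac4{r_{34}}\right).
$$

The $r_{12}$ part follows from the overlaps above. The $r_{34}$ part sums to $4\int|\boldsymbol\Xi|^2/x$. Because $\boldsymbol\Xi$ is a $P$ wave, the hydrogen $2P$ energy gives $\langle1/x\rangle\le\frac12\sqrt Q$. Hence

$$
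B\le O\left[\frac{4\alpha}{n}\left(\ell_1+\ell_2+\tfrac13\ell_3\right)+2\sqrt Q\right].\tag{12}
$$

For $D$, use $\nabla_xs=\frac12(\hat{\mathbf r}_{14}+\hat{\mathbf r}_{23})$ together with

$$
\hat r_j u=-\frac{\partial_ju}{\alpha},\qquad \hat r_jv_i=\frac{\delta_{ij}e^{-\gamma r}-\partial_jv_i}{\gamma}.
$$

With $\beta=1/\alpha+1/\gamma$, this gives

$$
D=2\mu^2O\left[\beta^2Q-\frac{\beta}{2\gamma}(Q+\gamma^2)+\frac{n'}{n}\right].\tag{13}
$$

Here $n'$ is $n$ with the $\kappa^4$ term omitted. For $\mu=1/16$, $n'=8.65477$.

**Table I.** Values of Eqs. (11)–(13). The last column is used in Sec. III C.

| | $G=1$ | $G=G_0$ | $(\bar\alpha,\bar\gamma)$ |
|---|---|---|---|
| $\alpha$ | 1 | 17/16 | 1.031723 |
| $\gamma$ | 1/2 | 9/16 | 0.532168 |
| $\ell_1$ | 0.82487 | 0.80957 | – |
| $\ell_2$ | 1.39003 | 1.34336 | 1.36485 |
| $\ell_3$ | 3.37022 | 3.19710 | 3.27638 |
| $\ell_4$ | 10.4830 | 9.7313 | 10.0734 |
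| $O/\pi$ | 66.037 | 24.020 | 38.847 |
| $Q$ | 0.15336 | 0.18805 | 0.17079 |
| $A/\pi$ | 205.601 | 78.117 | 123.65 |
| upper bound on $B/\pi$ | 158.548 | 63.043 | – |
| $D/\pi$ | 0 | 0.241 | – |

From the table,

$$
W[1]<-47.05\pi,\qquad W[G_0]<-14.83\pi .\tag{14}
$$

**The tail.** It remains to bound the effect of $\delta=G_1-G_0$, which vanishes for $s\le24$. For $w=s/24\ge1$,

$$
e^{3/2}\delta'=\tfrac1{16}e^{-3(w-1)/2}-\tfrac1{24}w^{-2}.
$$

This is at most $\frac1{48}$, because $e^{-3(w-1)/2}\le w^{-3/2}$ and the resulting bound decreases with $w$. It is at least $-\frac1{48}$, as one sees separately for $w^2\ge2$ and $w^2<2$. Since $s-24\le(3/e)\,e^{(s-24)/3}$,

$$
|\delta|,\ |\delta'|\le\eta\,e^{s/3},\qquad \eta=1.73\times10^{-6}.
$$

We may therefore majorize the integrands for $\delta$ using $\eta$ and the scalar orbitals $u_0=e^{-2r/3}$ and $v_0=re^{-r/6}$. Their norms are $\|u_0\|_1=27\pi$ and $\|v_0\|_2^2=23328\pi$. Young's inequality gives

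$$
\|\boldsymbol\Xi_\delta\|^2\le M,\qquad D[\delta]\le8M,\qquad M\equiv\frac{\eta^2\|u_0\|_1^2\|v_0\|_2^2}{48\pi^2}<1.1\times10^{-6}\,\pi .
$$

The $r_{12}$ part of $B[\delta]$ is at most $\frac56M$. This follows by bounding the $v_0$ overlap by $\|v_0\|_2^2$ and using $\int d^3R\,(u_0*u_0)/R=\frac5{24}\|u_0\|_1^2$.

The $r_{34}$ part is at most $\frac83M$. This follows from $\int h^2/x\le\|h\|\,\|\nabla h\|$ with $h=u_0*v_0$, and from $|\nabla u_0|=\frac23u_0$. Thus $B[\delta]\le\frac72M$.

For an exponential profile $G$,

$$
|A[G,\delta]|\le\sqrt M\,\big\|(4q^2+\tfrac52)\boldsymbol\Xi\big\|,\qquad \big\|(4q^2+\tfrac52)\boldsymbol\Xi\big\|^2\le16\big\|(q^2+\alpha^2)\boldsymbol\Xi\big\|^2=\frac{128\,\alpha^4O\ell_2}{n}.
$$

The last quantity is below $677\pi$ for $G_0$ and below $1424\pi$ for $G=1$. Applying the Schwarz inequality to $B$ and $D$, and dropping $-A[\delta]\le0$, we obtain

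$$
W[G_1]-W[G_0]<0.09\pi,\qquad |W[1,\delta]|<0.07\pi .\tag{15}
$$

### B. Two colors

Equations (8), (14) and (15) give $K[G_1]<6.57\pi$ and $W[G_1]<-14.74\pi$. By Eq. (4),

$$
N_*>\frac{14.74}{6.57}>2.24 .\tag{16}
$$

**Result 1.** *For $N=2$, the equal-mass color-Coulomb Hamiltonian has a $J^{PC}=1^{--}$ bound state strictly below the $1S+2P$ threshold.*

Explicitly, $K+W/2<-0.8\pi$ for the trial state (5)–(6).

The binding comes entirely from the interference of the two ways of pairing quarks with antiquarks. The result is therefore compatible with the vanishing of the direct force noted in Ref. [8]. It shows that this vanishing does not exclude molecular bound states.

Like the $L=1$ positronium molecule, the state lies above the $1S+1S$ threshold and is protected by spin conservation. Spin-dependent forces of higher order in $\alpha_s$ can give it a width.

### C. Three colors

Suppose that the channel has no bound state for $N=3$. The Spruch–Rosenberg principle [13] then makes the zero-energy variational functional an upper bound on the scattering length $a_{SP}$. In our normalization,

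$$
4\pi a_{SP}\le K[G]+\tfrac13W[G]\qquad\text{whenever } G=1+O(1/s)\text{ at large } s.\tag{17}
$$

We take $G=1+tG_1$, which requires the cross term $W[1,G_1]$.

The form $D$ does not contribute to this term. The Schwarz inequality gives

$$
B[1,G_0]\le\sqrt{B[1]\,B[G_0]}<99.98\pi .
$$

The momentum-space integrand of $A[1,G_0]$ is positive by Eq. (10). With $\alpha=17/16$ and $\gamma=9/16$, define

$$
\bar\alpha^2=\tfrac12(1+\alpha^2),\qquad \bar\gamma^2=\tfrac12\left(\tfrac14+\gamma^2\right).
$$

Applying the arithmetic-geometric mean inequality to the denominators gives

$$
A[1,G_0]\ge\frac{\alpha\gamma}{2\bar\alpha^2\bar\gamma^2}\,A(\bar\alpha,\bar\gamma)>122.56\pi .
$$

Together with Eq. (15), these bounds give $W[1,G_1]<-22.5\pi$.

We also have $K[G_1]+\frac13W[G_1]<1.66\pi$. Choosing $t=9/2$ in Eq. (17),

$$
4a_{SP}<-\frac{47.05}{3}-\frac23\cdot\frac92\cdot22.5+\frac{81}{4}\cdot1.66<-49.5 .
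$$

**Result 2.** *For $N=3$ and equal masses, either the color-Coulomb Hamiltonian has a $1^{--}$ bound state below the $1S+2P$ threshold, or $a_{SP}<-12\,r_B$. A zero-energy resonance counts as $a_{SP}=-\infty$.*

The two quarkonia thus interact strongly at threshold, however small $\alpha_s$ is. The parameters of Ref. [2] give $r_B\approx0.19$ fm, so $12\,r_B$ exceeds 2 fm. This figure only sets the scale, because confinement and hyperfine forces are not small for physical $b$ quarks.

We have not proved $N_*>3$, which would give binding for three colors. Our trial function has no independent freedom to polarize the mesons, so Eq. (16) may be far from sharp. A correlated-Gaussian calculation in this channel could settle the question.

### D. Inclusion of confinement and hyperfine forces

We now return to the full Hamiltonian (1) and allow all spins and orbital momenta. The argument adapts Lieb's reflection positivity [14], and it is related to the QCD mass inequalities [15].

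Regard the antiquark variables as a column index. Then $\Psi$ is an operator on the antisymmetric two-quark space, commuting with translations and color rotations. Let Tr denote the trace per unit volume.

The antiquark color and spin generators act by right multiplication with a minus sign. After a Fourier transform of the quark-antiquark potential, the energy is

$$
\mathcal E[\Psi]=\mathrm{Tr}\,h(\Psi\Psi^\dagger+\Psi^\dagger\Psi)-\sum_\nu\int d^3k\;w_\nu(k)\,\mathrm{Tr}\,\Psi^\dagger J_{\nu k}\Psi J_{\nu k}^\dagger .
$$

Here $h$ is the two-quark Hamiltonian. The operators $J_{\nu k}$ are $\sum_{i=1,2}e^{i\mathbf k\cdot\mathbf r_i}\lambda_i^a$ and $\sum_{i=1,2}e^{i\mathbf k\cdot\mathbf r_i}\lambda_i^a\sigma_i^l$.

All the weights $w_\nu$ are nonnegative. The Coulomb and Yukawa kernels have positive transforms. For confinement we first replace $-r^2$ by $(e^{-\epsilon r^2}-1)/\epsilon$, noting that constant potentials only shift the energy of a color singlet.

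Write $\Psi=|\Psi^\dagger|^{1/2}U|\Psi|^{1/2}$, where $|\Psi|=(\Psi^\dagger\Psi)^{1/2}$ and $U$ is a partial isometry. The Schwarz inequality gives

$$
2\,\big|\mathrm{Tr}\,\Psi^\dagger J\Psi J^\dagger\big|\le\mathrm{Tr}\,|\Psi|J|\Psi|J^\dagger+\mathrm{Tr}\,|\Psi^\dagger|J|\Psi^\dagger|J^\dagger .
$$

Consequently

$$
\mathcal E\big[|\Psi|\big]+\mathcal E\big[|\Psi^\dagger|\big]\le2\,\mathcal E[\Psi],\tag{18}
$$

and the three states have equal norms.

The regularized confining potential is a nonnegative color matrix. Fatou's lemma therefore allows the limit $\epsilon\to0$ for compactly supported $\Psi$. Density and lower semicontinuity extend Eq. (18) to all states of finite energy.

If $\Psi$ is a ground state, then so is the positive operator $|\Psi|$. Orbital rotations, spin rotations, parity and charge conjugation all commute with $H$ and preserve positivity. Averaging $|\Psi|$ over them gives a nonzero invariant ground state.

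**Result 3.** *If the lowest energy of the Hamiltonian (1) belongs to a bound state, that level contains a state with $L=S=0$ and $J^{PC}=0^{++}$.*

A converged search in the $0^+$ channel, such as the one attempted in Ref. [2], therefore also decides whether a state of any other $J^{PC}$ lies below $2M_{\eta_b}$. If none does, a bound state can exist only where symmetry raises the threshold, as in the channel studied above.

## IV. Summary

We studied equal-mass $QQ\bar Q\bar Q$ states with full color mixing. In the color-Coulomb limit, quark exchange binds a $1^{--}$ tetraquark below the $1S+2P$ threshold for two colors. A mass hierarchy is therefore not necessary for tetraquark binding in a non-Abelian theory.

For three colors, the same channel either binds or has a scattering length below $-12\,r_B$. Which case holds remains open. In the full quark model, the existence of a $bb\bar b\bar b$ state below $2M_{\eta_b}$ is decided by the $0^{++}$ channel alone.

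These results single out the spin-zero $1^{--}$ channel, near the $\eta_bh_b$ and $\Upsilon\chi_b$ thresholds, for further study.
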